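# Depth-first burning with potentials: tree inversions, and Stanley's conjecture for gain graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perkinson, Yang and Yu gave a bijection from the parking functions of a graph to its spanning trees that turns degree into an inversion number. We extend it to arbitrary integer tropical matrices, where spanning trees become the tropically nonsingular maximal minors, and more generally to systems of min–max thresholds. As an application we prove Stanley's pure $O$-sequence conjecture for the duals of a class of matroids that contains all graphic matroids, all transversal matroids, and all frame matroids of gain graphs over torsion-free abelian groups.

## 1. Introduction

Throughout, $V=\{1,\dots,n\}$, $\mathbb N=\{0,1,\dots\}$ and $\mathbb T=\mathbb R\cup\{-\infty\}$. The degree of $a\in\mathbb N^V$ is $|a|=\sum_v a_v$, and $\mathbf 1_U$ is the indicator vector of $U\subseteq V$.

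### 1.1 Previous results

Let $G$ be a connected simple graph on $V\cup\{0\}$, rooted at $0$, with circuit rank $g$. A vector $a\in\mathbb N^V$ is a *$G$-parking function* if every nonempty $S\subseteq V$ contains a vertex $v$ with more than $a_v$ edges leaving $S$. Perkinson, Yang and Yu [PYY] used a depth-first version of Dhar's burning algorithm [Dh] to construct a bijection $\phi$ from $G$-parking functions to spanning trees with
$$\kappa(\phi(a))=g-|a|. \tag{1}$$
Here $\kappa$ is Gessel's number of $\kappa$-inversions [Ge, GS].

The strongest extensions I know of are the following.

- Gaydarov and Hopkins [GH] extended (1) to multigraphs and to vector parking functions.
- Duarte and Guedes de Oliveira [DG] extended the algorithm to directed multigraphs.
- Dong [Do] gave a bijection between parking functions of an unweighted set system and uniquely restricted matchings, with an analogue of external activity.
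- Blanton, Dochtermann, Hong, Oh and Zhan [BDHOZ] gave a breadth-first bijection for another notion of hypergraph parking function.

Parking functions also bear on matroid theory. A *multicomplex* is a finite downward closed subset of $\mathbb N^V$. It is *pure* if all its maximal elements have the same degree. Stanley [St] conjectured that the $h$-vector of every matroid is a *pure $O$-sequence*, that is, it counts the elements of a pure multicomplex by degree.

Merino [Me] proved this for cographic matroids using $G$-parking functions. Corry, Dochtermann, McClain, Perkinson and Yi [CDMPY] extended his result to matroids with cycle systems, all of which are regular [DHMOX]. Oh [Oh13] proved the conjecture for cotransversal matroids by a different method. It is also known for positroids, paving matroids, rank at most four, corank two, and several other classes. See [Oh26] for a recent account and a further sufficient condition.

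### 1.2 New results

A *weighted hypergraph* is a matrix $w\colon E\times V\to\mathbb Z\cup\{-\infty\}$, where $E$ is a finite linearly ordered set and every row has a finite entry.

For $x\in\mathbb T^V$, say that $v$ *owns* $e$ at $x$ if $w(e,v)+x_v$ is finite and strictly larger than $w(e,u)+x_u$ for all $u\neq v$. Let $d_v(x)$ be the number of rows that $v$ owns at $x$.

- A vector $a\in\mathbb N^V$ is a *parking function* if for every $x\in\mathbb T^V$ other than $(-\infty,\dots,-\infty)$, some $v$ satisfies $a_v<d_v(x)$. Write $\mathrm{PF}(w)$ for the set of these.
- An $n$-set $B\subseteq E$ is *nonsingular* if the maximum of $\sum_v w(\beta(v),v)$ over bijections $\beta\colon V\to B$ is finite and attained exactly once.
- A set $S\subseteq E$ is *spanning* if it contains a nonsingular set.

A rooted graph gives such a matrix: put $w(e,v)=0$ if $v$ is a non-root end of $e$, and $-\infty$ otherwise. The three notions then become $G$-parking functions, spanning trees and connected spanning subgraphs.

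In general, each nonsingular set $B$ will determine a rooted spanning tree of a directed multigraph on $V\cup\{0\}$. We write $\kappa(B)$ for its number of $\kappa$-inversions, defined in Section 3.

**Theorem A.** *Let $w$ be any weighted hypergraph and let $g=|E|-n$.*

1. *The algorithm of Section 2 is a bijection $\phi$ from $\mathrm{PF}(w)$ to the nonsingular sets. It has an explicit inverse, and $\kappa(\phi(a))=g-|a|$. For a simple graph, $\phi$ and $\kappa$ are exactly those of [PYY].*
2. *$\mathrm{PF}(w)$ is a multicomplex, and all its maximal elements have degree $g$.*
3. *We have*
$$\sum_{a\in \mathrm{PF}(w)}q^{\,g-|a|}=\sum_{B\text{ nonsingular}}q^{\kappa(B)}=\sum_{S\text{ spanning}}(q-1)^{|S|-n}.$$

Graphs, multigraphs, Dong's set systems and cycle systems all belong to the special case in which every finite weight is $0$. Allowing nonzero weights yields the following application.

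A *gain graph* $\Phi$ on $V$ is a loopless multigraph whose oriented edges carry *gains* in an abelian group, with reversal of an edge negating its gain. A cycle is *balanced* if its gains sum to zero. Let $\mathcal F$ be a finite family of subsets of $V$.

Call $I\subseteq E(\Phi)\sqcup\mathcal F$ *independent* if it contains no balanced cycle and has a system of distinct representatives. Here an edge is represented by one of its ends. We will see that this defines a matroid $M(\Phi,\mathcal F)$ when the gain group is torsion-free.

**Theorem B.** *Suppose the gain group is torsion-free abelian. Let $M$ be $M(\Phi,\mathcal F)$, or any matroid obtained from it by adding parallel elements. Then the $h$-vector of $M^*$ is a pure $O$-sequence.*

Zero gains with $\mathcal F=\emptyset$ give Merino's theorem. An edgeless $\Phi$ gives Oh's cotransversal theorem. When $\mathcal F$ consists of singletons, $M(\Phi,\mathcal F)$ is Zaslavsky's frame matroid [Za] of a gain graph with half-edges. To my knowledge this case is already new. Section 5 gives examples that are neither regular, nor gammoids, nor paving.

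We prove the bijection in a still wider setting (Theorem 5), which also covers the parking functions of [GH] and [BDHOZ].

### 1.3 Method and credit

The depth-first rule is that of [PYY]. The additional step is to give each vertex an integer potential, raise the potential on the unburnt set whenever the fire dies, and burn again. The key fact is that exactly one admissible potential lets the fire burn everything. The raising step is modelled on the computation of reduced divisors by repeated burning; see [BS].

Min–max functions were studied by Gunawardena [Gu]. For generic $x$, the vectors $d(x)$ are the coarse types of a tropical hyperplane arrangement; see [ADS]. The case $a=0$ of Theorem A recovers the known fact that a matrix has tropically independent columns if and only if it has a nonsingular $n\times n$ submatrix [IR, AGG]. The proofs of Theorems A and B use none of these results.

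## 2. Min–max systems and the algorithm

A *min–max system* $\mathcal A$ on $V$ is a finite linearly ordered set of *arcs*. Each arc $\alpha$ has a *head* $v\in V$ and a *threshold* $\theta_\alpha\colon\mathbb T^V\to\mathbb T$. The threshold is either the constant $-\infty$, or is built by finitely many min and max operations from terms $x_u+c$ with $u\ne v$ and $c\in\mathbb Z$.

The arc $\alpha$ is *live* at $x$ if $x_v>\theta_\alpha(x)$. Let $d_v(x)$ count the arcs with head $v$ that are live at $x$.

- *Parking functions* are defined from $d_v$ as in Section 1.2.
- A *tree* is a set of $n$ arcs, one with each head, that are all live at some common point of $\mathbb R^V$.
- A point $y\in\mathbb R^V$ is *generic* if $y_u-y_v\notin\mathbb Z$ for all $u\neq v$.
- The system is *conservative of size $m$* if exactly $m$ arcs are live at every generic point.

Thresholds are monotone and continuous, and they commute with adding a constant to all coordinates. This gives the basic comparison principle.

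> **(M)** Let $y\in\mathbb R^V$ and $x\in\mathbb T^V$. Suppose that $x_v$ is finite and that $v$ maximizes $x_v-y_v$. Then every arc with head $v$ that is live at $y$ is live at $x$.

Indeed, with $c=x_v-y_v$ we have $\theta_\alpha(x)\le\theta_\alpha(y)+c<y_v+c=x_v$.

**Lemma 1.** *If $a\in\mathbb N^V$, $y\in\mathbb R^V$ and $a_v<d_v(y)$ for all $v$, then $a$ is a parking function.*

*Proof.* Given $x\neq(-\infty,\dots,-\infty)$, choose $v$ maximizing $x_v-y_v$. By (M), $d_v(x)\ge d_v(y)>a_v$. ∎

### One round of burning

A *potential* is a vector $x\in\mathbb N^V$. An arc with head $v$ is *prepaid* at $x$ if it is live at $x$ and $x_v>0$. The potential is *admissible* for $a\in\mathbb N^V$ if each $v$ is the head of at most $a_v$ prepaid arcs. The zero potential is always admissible.

For admissible $x$, the procedure $\mathrm{Burn}(a,x)$ starts with unburnt set $U=V$ and with $T=\emptyset$. Each $v$ receives $a_v$ drops of water, less one for each prepaid arc with head $v$. The procedure then calls $\mathrm{Search}(0)$.

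> **Search$(i)$.**
>
> 1. *Release* every arc that has its head in $U$, is live at $x+\mathbf 1_U$, and is neither prepaid nor already released. Give these arcs the *tail* $i$.
> 2. Examine the arcs with tail $i$ in order of decreasing head, breaking ties by the order of $\mathcal A$. For an arc $\alpha$ with head $j$:
>    - if $j\notin U$, *skip* $\alpha$;
>    - if $j\in U$ and $j$ has water, remove one drop and call $\alpha$ *dampened*;
>    - otherwise *burn* $j$: remove $j$ from $U$, add $\alpha$ to $T$, and call $\mathrm{Search}(j)$.

The round *succeeds* if it ends with $U=\emptyset$, and *fails* otherwise.

Fix $v$. As $U$ shrinks while still containing $v$, the set of arcs with head $v$ that are live at $x+\mathbf 1_U$ can only grow, by (M). For $U=V$ these are the arcs with head $v$ that are live at $x$. So the following holds whenever an arc is examined, and at the end of the round.

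> **(I)** For $v\in U$, the arcs with head $v$ that are live at $x+\mathbf 1_U$ are exactly those that are prepaid or have been released.

**Lemma 2.** *If $\mathrm{Burn}(a,x)$ fails with unburnt set $U$, then $x+\mathbf 1_U$ is admissible for $a$.*

*Proof.* If $v\in U$, every released arc with head $v$ was dampened, so (I) gives $d_v(x+\mathbf 1_U)\le a_v$. If $v\notin U$, the potential of $v$ is unchanged. By (M), every arc with head $v$ that is prepaid at $x+\mathbf 1_U$ is then prepaid at $x$. ∎

**Lemma 3.** *Suppose $\mathrm{Burn}(a,x)$ succeeds, burning $v_1,\dots,v_n$ in this order. Define a generic point $y$ by*
$$y_{v_k}=x_{v_k}+\frac{k}{n+1}.$$

1. *The arcs live at $y$ are exactly the prepaid arcs and the released arcs.*
2. *Exactly $a_v$ arcs with head $v$ are prepaid or dampened. The output $T$ is a tree, and $a$ is a parking function.*
3. *Every potential $x'$ admissible for $a$ satisfies $x'\le x$. In particular, $x$ is the only admissible potential at which burning succeeds.*

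*Proof.* (1) Let $v=v_k$. Just before $v$ burns we have $U=\{v_k,\dots,v_n\}$, and no arc with head $v$ is released afterwards. By (I), it suffices to show that an arc with head $v$ is live at $y$ if and only if it is live at $x+\mathbf 1_U$.

Liveness at a point $z$ is an and/or combination of inequalities $z_v>z_u+c$. Write $u=v_l$ and $\delta=x_v-x_u-c\in\mathbb Z$. Both at $z=y$ and at $z=x+\mathbf 1_U$, the inequality holds exactly when $\delta\geq1$, or when $\delta=0$ and $l<k$.

(2) A vertex burns only when its water is gone, which gives the count. By (1), all arcs of $T$ are live at $y$, and $d_v(y)\ge a_v+1$ for all $v$. Now apply Lemma 1.

(3) Suppose $p=\max_u(x'_u-x_u)\ge1$, and let $S$ be the set of maximizers. Let $v$ be the first vertex of $S$ to burn, and let $U\supseteq S$ be the unburnt set just before it does. By (I),
$$d_v(x+\mathbf 1_U)\ge a_v+1.$$
The integer vector $x'-(x+\mathbf 1_U)$ equals $p-1$ on $S$ and is at most $p-1$ elsewhere. So (M) gives $d_v(x')\ge a_v+1$. Since $x'_v\ge p>0$, these arcs are prepaid at $x'$. This contradicts admissibility. ∎

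### The algorithm

Given a parking function $a$, start with $x=0$ and run $\mathrm{Burn}(a,x)$. If the round fails with unburnt set $U$, replace $x$ by $x+\mathbf 1_U$ and run a fresh round. When a round succeeds, output $\phi(a)=T$.

**Lemma 4.** *The algorithm terminates for every parking function $a$.*

*Proof.* Otherwise Lemma 2 gives admissible potentials $x^{(k)}$ with $p_k=\max_v x^{(k)}_v\to\infty$. By compactness of $[-\infty,0]^V$, we may pass to a subsequence along which $x^{(k)}-p_k\mathbf 1_V$ converges to some $z$ with $\max_v z_v=0$.

Since $a$ is a parking function, some $v$ has $d_v(z)>a_v$. In particular $z_v$ is finite, so $x_v^{(k)}\to\infty$. By continuity and translation invariance, each arc that is live at $z$ is live at $x^{(k)}$ for large $k$. Thus more than $a_v$ arcs with head $v$ are prepaid at $x^{(k)}$, a contradiction. ∎

## 3. Inversions and the bijection

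Let $T$ be a tree of $\mathcal A$, and regard $T$ as a min–max system by itself. By Lemma 1, the zero vector is a parking function of $T$. Run the algorithm on it, and let $x^T$ be the successful potential.

The successful round uses all $n$ arcs of $T$ and gives each a tail. This makes $T$ an ordinary tree on $V\cup\{0\}$, directed away from $0$. Let $y^T$ be the point given by Lemma 3. All these data depend only on $T$.

Now return to $\mathcal A$. The *guided run* of $T$ is $\mathrm{Search}(0)$ at the potential $x^T$, with the water rule replaced by the following rule. An examined arc with unburnt head burns that head if the arc belongs to $T$, and is dampened otherwise.

Arcs outside $T$ never change $U$. So the guided run treats the arcs of $T$ exactly as the successful round in $T$ alone does, and burns all vertices in the same order. Consequently:

> **(L)** Whether an arc $\alpha$ is prepaid, whether it is released, and its tail if it is released, depend only on $\alpha$ and $T$.

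Let $D_T$ be the directed multigraph on $V\cup\{0\}$ formed by the released arcs. It has $T$ as a spanning tree.

**Definition.** Let $\alpha\colon u\to j$ be an arc of $D_T$ such that $j$ is a proper descendant of $u$ in $T$. Let $i$ be the child of $u$ on the path to $j$. Then $\alpha$ is a *$\kappa$-inversion* of $T$ if either

- $i>j$, or
- $i=j$, and $\alpha$ comes after the arc of $T$ with head $j$ in the order of $\mathcal A$.

Let $\kappa(T)$ be the number of $\kappa$-inversions, and $\kappa_v(T)$ the number with head $v$.

The first case is Gessel's: $(i,j)$ is an inversion of the tree, and the parent of $i$ is joined to $j$. The second case is the usual correction for parallel edges.

Finally, let $\psi(T)_v$ be the number of arcs with head $v$ that are prepaid or dampened in the guided run.

**Theorem 5.** *For every min–max system, $\phi$ is a bijection from parking functions to trees, with inverse $\psi$. If $T=\phi(a)$, then*
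$$a_v+1+\kappa_v(T)=d_v(y^T)\qquad\text{for all }v\in V. \tag{2}$$
*If the system is conservative of size $m$ and $g=m-n$, then $\kappa(\phi(a))=g-|a|$. In that case the parking functions form a multicomplex whose maximal elements all have degree $g$.*

*Proof.* By Lemmas 3 and 4, $\phi$ maps parking functions to trees.

*The identity $\psi(\phi(a))=a$.* Let $\mathrm{Burn}(a,x)$ succeed with output $T$. No arc of $T$ is prepaid at $x$, so $x$ is admissible for the zero vector in the system $T$. Erasing all arcs outside $T$ from the run leaves a successful run of $\mathrm{Burn}(0,x)$ in that system. By Lemma 3(3), $x=x^T$. Hence $\mathrm{Burn}(a,x)$ is the guided run of $T$, and Lemma 3(2) gives $\psi(T)=a$.

*The identity $\phi(\psi(T))=T$.* Put $a=\psi(T)$. Then $x^T$ is admissible for $a$. In $\mathrm{Burn}(a,x^T)$, each $v$ starts with as many drops as the guided run dampens arcs with head $v$. Those dampened arcs are exactly the arcs with head $v$ that the guided run examines before the tree arc into $v$. By induction on the steps, the two runs therefore make the same decisions.

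So $\mathrm{Burn}(a,x^T)$ succeeds with output $T$. By Lemma 3, $a$ is a parking function and $x^T$ is its only successful potential. Thus $\phi(a)=T$.

*Skipped arcs are the $\kappa$-inversions.* An arc $\alpha\colon u\to j$ is released at the start of $\mathrm{Search}(u)$, when $j$ is unburnt. It is skipped exactly when $j$ burns between that moment and the examination of $\alpha$. The vertices burnt in this interval form the subtrees of those children $i$ of $u$ whose tree arcs are examined before $\alpha$. Such a tree arc precedes $\alpha$ exactly when $i>j$, or when $i=j$ and it is earlier in $\mathcal A$. This is the definition of a $\kappa$-inversion.

*Counting.* By Lemma 3(1), the arcs with head $v$ that are live at $y^T$ consist of $a_v$ prepaid or dampened arcs, one tree arc, and $\kappa_v(T)$ skipped arcs. This proves (2).

If the system is conservative, summing (2) over $v$ gives $|a|+n+\kappa(T)=m$. Parking functions are downward closed by definition. By (2), each parking function $a$ lies below the vector $(d_v(y^T)-1)_{v\in V}$. That vector has degree $g$ and is a parking function by Lemma 1. ∎

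**Remark 6.** Suppose all constants $c$ in the thresholds are $0$, and $\mathrm{Burn}(a,0)$ fails with unburnt set $U$. Let $z$ equal $0$ on $U$ and $-\infty$ elsewhere. Then $d_v(z)=d_v(\mathbf 1_U)\le a_v$ for $v\in U$, and $d_v(z)=0$ for $v\notin U$. So $a$ is not a parking function. For such systems, the algorithm therefore stops after one round.

## 4. Proof of Theorem A

Given $w$, take one arc $(e,v)$ with head $v$ for each finite entry $w(e,v)$. Give it the threshold
$$\theta_{(e,v)}(x)=\max_{u\neq v,\ w(e,u)\text{ finite}}\bigl(x_u+w(e,u)-w(e,v)\bigr),$$
where an empty maximum is $-\infty$. Order the arcs lexicographically.

The arc $(e,v)$ is live exactly when $v$ owns $e$. At a generic point every row has exactly one owner, so the system is conservative of size $|E|$.

The next lemma is the classical criterion for strong regularity of a max-plus matrix [BH]. We include a proof.

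**Lemma 7.** *The map $\{(\beta(v),v):v\in V\}\mapsto\beta(V)$ is a bijection from trees to nonsingular sets.*

*Proof.* Suppose all arcs $(\beta(v),v)$ are live at $y\in\mathbb R^V$. A row has at most one owner, so $\beta$ is injective. Put $B=\beta(V)$. Every other bijection $\beta'\colon V\to B$ satisfies
$$\sum_v\bigl(w(\beta'(v),v)+y_v\bigr)<\sum_{e\in B}\max_u\bigl(w(e,u)+y_u\bigr)=\sum_v\bigl(w(\beta(v),v)+y_v\bigr).$$
So $B$ is nonsingular, and $B$ determines $\beta$.

Conversely, let $\beta$ be the unique optimal bijection onto a nonsingular set. Form a digraph on $V$ with an edge $u\to v$ of length
$$\ell(u,v)=w(\beta(v),u)-w(\beta(v),v)+\tfrac1{n+1}$$
whenever $u\ne v$ and this number is finite. Given a directed cycle, reassign the row $\beta(v)$ to $u$ for each edge $u\to v$ on it. This produces another bijection, so it lowers the total weight by at least $1$. Hence every directed cycle has negative length.

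We may therefore let $y_v$ be the greatest length of a walk ending at $v$, allowing the empty walk. Then $y_v\ge y_u+\ell(u,v)$ for every edge, so $v$ owns $\beta(v)$ at $y$. ∎

**Parts 1 and 2.** Theorem 5 and Lemma 7 give everything except the comparison with [PYY].

Let $w$ come from a simple graph. If $S$ is the set where $x$ attains its finite maximum, then for $v\in S$ the number $d_v(x)$ counts the edges from $v$ that leave $S$. So every $G$-parking function lies in $\mathrm{PF}(w)$. The converse follows by taking $x$ equal to $0$ on $S$ and $-\infty$ elsewhere.

By Remark 6 the potential is $0$, and no arc is prepaid. $\mathrm{Search}(i)$ releases exactly the edges from $i$ to unburnt vertices. This is the algorithm of [PYY]. The digraph $D_T$ is $G$ with each edge directed towards its later-burnt end, so $\kappa$ is Gessel's statistic.

**Part 3.** The first equality follows from part 1. For the second, let $B$ be nonsingular, with tree $T$. Each row has exactly one arc live at $y^T$. Classifying rows by that arc gives a partition
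$$E=B\sqcup K(B)\sqcup P(B),$$
where $K(B)$ corresponds to the $\kappa$-inversions and $P(B)$ to the prepaid or dampened arcs.

Let $S$ be spanning, and apply Theorem 5 to the submatrix with rows $S$. Its nonsingular sets are the nonsingular sets $B\subseteq S$. By (L) and the definition of a $\kappa$-inversion, its arcs are classified exactly as in the full matrix. So its parking function corresponding to $B$ has degree $|P(B)\cap S|$.

The submatrix has a nonsingular set, hence a parking function, and so $0$ is one of its parking functions. Therefore exactly one nonsingular $B\subseteq S$ has $P(B)\cap S=\emptyset$.

This shows that the intervals $\{S: B\subseteq S\subseteq B\cup K(B)\}$ partition the spanning sets. The sum of $(q-1)^{|S|-n}$ over the interval of $B$ is $q^{|K(B)|}=q^{\kappa(B)}$. ∎

**Example.** Let $n=2$, with rows $e_1=(0,-\infty)$, $e_2=(-\infty,0)$, $e_3=(0,0)$ and $e_4=(1,0)$. All six pairs are nonsingular, so they form the bases of the uniform matroid $U_{2,4}$. Here $g=2$.

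| $a$ | $(0,0)$ | $(1,0)$ | $(0,1)$ | $(2,0)$ | $(1,1)$ | $(0,2)$ |
|---|---|---|---|---|---|---|
| $\phi(a)$ | $e_2e_3$ | $e_1e_2$ | $e_1e_3$ | $e_2e_4$ | $e_3e_4$ | $e_1e_4$ |
| $\kappa$ | 2 | 1 | 1 | 0 | 0 | 0 |

For $a=(0,2)$ the first round fails with $U=\{2\}$, and the second succeeds at $x=(0,1)$. No system with all constants zero has this set of parking functions. In such a system $d(y)$ depends only on the order of the coordinates of $y$, so there are at most $n!$ maximal parking functions.

## 5. Stanley's conjecture

Let $M$ be a matroid of rank $n$ on $E$, and let $g=|E|-n$. The $h$-vector of $M^*$ is given by the standard Tutte polynomial identity
$$\sum_i h_i(M^*)\,q^{\,g-i}=T_M(1,q)=\sum_{S\text{ spans }M}(q-1)^{|S|-n}.$$
Parts 2 and 3 of Theorem A therefore give the following.

**Corollary 8.** *If the nonsingular sets of $w$ are the bases of a matroid $M$, then $\mathrm{PF}(w)$ is a pure multicomplex with exactly $h_i(M^*)$ elements of degree $i$.*

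### Proof of Theorem B

The gains generate a finitely generated torsion-free abelian group, hence a copy of $\mathbb Z^s$. Choose a homomorphism to $\mathbb Z$ that is nonzero on each of the finitely many nonzero cycle gains. This does not change the balanced cycles, so we may assume that the gains are integers.

Orient each edge $e$, let $\gamma(e)$ be its gain, and fix an integer $C>\sum_e|\gamma(e)|$. We define weights $w$ and a matrix $A$ over $\mathbb Q(t)$, with columns indexed by $V$.

- For an edge $e$ from $u$ to $v$, put $w(e,u)=\gamma(e)$ and $w(e,v)=0$. Put $A_{e,u}=t^{\gamma(e)}$ and $A_{e,v}=-1$.
- Give the pairs $(F,v)$ with $v\in F\in\mathcal F$ distinct weights of the form $C2^k$, with $k\in\mathbb N$. Put $A_{F,v}=t^{w(F,v)}$.
- All other weights are $-\infty$, and all other entries of $A$ are $0$.
- Each added parallel element repeats the corresponding row of $w$ and of $A$.

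**Claim.** *For a set $I$ of rows and a set $J$ of columns with $|I|=|J|$, the following are equivalent.*

- (a) *$\det A_{I,J}\neq0$.*
- (b) *$I$ contains no two copies of one element and no balanced cycle, and some bijection $J\to I$ has finite weight.*
- (c) *The maximum weight of a bijection $J\to I$ is finite and attained exactly once.*

(a)⇒(b). A nonzero determinant has a nonzero term, and its rows are distinct and linearly independent. It remains to check that the rows of a balanced cycle are dependent.

Reversing the orientation of an edge multiplies its row by $-t^{-\gamma(e)}$, so we may orient the cycle consistently. Its rows are supported on its vertices. The resulting square matrix has determinant $\pm(t^{\gamma}-1)$, where $\gamma$ is the gain of the cycle. This vanishes when $\gamma=0$.

(b)⇒(c). Suppose two different bijections have maximum weight. Viewed as matchings, they differ along disjoint alternating cycles. Either matching can be switched along a single such cycle, so the alternating sum of the weights on that cycle is zero.

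If the cycle passes through a member of $\mathcal F$, the members of $\mathcal F$ contribute $C$ times a nonempty signed sum of distinct powers of $2$. This is a nonzero multiple of $C$. The edges of $\Phi$ contribute less than $C$ in absolute value, so the total is nonzero, a contradiction.

Otherwise the rows on the cycle form a cycle of $\Phi$, and the alternating sum is its gain up to sign. That cycle is then balanced, contrary to (b).

(c)⇒(a). The highest power of $t$ occurs in exactly one term of the determinant. This proves the claim.

By (a)⇔(b), the linearly independent sets of rows are exactly the independent sets prescribed for $M$. So $M$ is a matroid, represented by $A$.

Delete the zero rows. They are loops of $M$, and they do not affect the nonzero entries of $h(M^*)$. If no rows remain, the theorem is trivial.

Otherwise, restrict to a set $J$ of columns that is a basis of the column space. This leaves the row matroid unchanged. By (a)⇔(c), the bases of $M$ are exactly the nonsingular sets of $w$ restricted to $J$. Corollary 8 completes the proof. ∎

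### Examples outside the main earlier classes

For $n\ge3$, join every pair of vertices by three edges, with gains $-1,0,1$. Let $\mathcal F$ consist of the $n$ singletons, and call the resulting frame matroid $M_n$.

Three singletons and the three gain-zero edges between them form $M(K_4)$. Two singletons and two of the edges between them form $U_{2,4}$. Both matroids are self-dual, so both are minors of $M_n^*$.

- Because of $U_{2,4}$, the matroid $M_n^*$ is not regular. So it is neither graphic nor cographic, and by [DHMOX] it has no cycle system.
- Because of $M(K_4)$, it is not a gammoid. So it is not cotransversal, not a positroid, and not a lattice path matroid.
- It has rank $3\binom n2$ and corank $n$. The $3n-2$ elements meeting one vertex contain a circuit of $M_n^*$. Since $3n-2<3\binom n2$, it is not paving.

### Cycle systems

Corollary 8 also recovers the theorem of [CDMPY], and equips it with an inversion statistic. A *cycle system* on a matroid $N$ of corank $n$ consists of unions of circuits $C_1,\dots,C_n$ with the following property. For every nonempty $S\subseteq V$, the elements lying in exactly one $C_v$ with $v\in S$ form a dependent set.

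Put $w(e,v)=0$ for $e\in C_v$ and $-\infty$ otherwise, omitting rows with no finite entry. We check that the nonsingular sets are the complements of the bases of $N$.

Let $B$ be nonsingular, with matching $\beta$ and burning order $v_1,\dots,v_n$. Then $\beta(v_k)$ lies in $C_{v_k}$ but in no later $C_{v_l}$. Deleting $\beta(v_1),\beta(v_2),\dots$ in turn therefore always removes an element of a surviving circuit. The rank never drops, so the complement of $B$ is a basis.

Conversely, the complement $B$ of a basis meets every dependent set. So $0$ is a parking function for the rows in $B$. Hence $B$ contains a nonsingular set, which equals $B$ because $|B|=n$.

## 6. Polymatroids, vector parking functions and hypergraphs

Let $f\colon2^V\to\mathbb N$ be monotone and submodular, with $f(\emptyset)=0$. For $v\in S$ put $\delta(v,S)=f(S)-f(S\setminus v)$. This number weakly decreases as $S$ grows.

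Call $a\in\mathbb N^V$ an *$f$-parking function* if every nonempty $S$ contains a $v$ with $a_v<\delta(v,S)$. These vectors are the standard monomials of a monotone monomial ideal in the sense of Postnikov and Shapiro [PS].

**Corollary 9.** *The $f$-parking functions are the parking functions of a conservative min–max system of size $f(V)$. Hence $\phi$ maps them bijectively to its trees, and $\kappa(\phi(a))=f(V)-n-|a|$.*

*Proof.* For each $v$ and each $1\le k\le\delta(v,\{v\})$, take an arc with head $v$ and threshold
$$\min_{S\ni v,\ \delta(v,S)\ge k}\ \max_{u\notin S}x_u .$$
The threshold is $-\infty$ if $S=V$ qualifies. When $x_v$ is finite, monotonicity of $\delta$ gives
$$d_v(x)=\delta\bigl(v,\{u:x_u\ge x_v\}\bigr).$$
The two parking conditions now agree, by the argument used for graphs in Section 4. At a generic point, $\sum_v d_v$ telescopes to $f(V)$. Apply Theorem 5. ∎

For $z\in\mathbb N^n$, the choice $\delta(v,S)=z_1+\dots+z_{n+1-|S|}$ gives the vector parking functions. Count the root as the $0$th burnt vertex. Then the $k$th burnt vertex sends $z_{k+1}$ arcs to each later vertex, and summing $q^{\kappa}$ over trees gives the main formula of [GH].

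For a hypergraph on $V\cup\{0\}$, the choice $f(S)=\sum_e\min(|e\cap S|,|e|-1)$ gives the parking functions of [BDHOZ]. They therefore satisfy (1) for the trees of this system, with $g=\sum_e(|e|-1)-n$.

**Scope.** Theorem B does not cover gain groups with torsion, and in particular it does not cover general signed graphs. No polynomial bound is claimed for the number of rounds when the weights are nonzero.

## References

- [ADS] A. Almousa, A. Dochtermann, B. Smith, *Root polytopes, tropical types, and toric edge ideals*, arXiv:2209.09851.
- [AGG] M. Akian, S. Gaubert, A. Guterman, *Tropical polyhedra are equivalent to mean payoff games*, Internat. J. Algebra Comput. 22 (2012).
- [BDHOZ] T. Blanton, A. Dochtermann, I. Hong, S. Oh, Z. Zhan, *Parking functions and chip-firing on hypergraphs*, arXiv:2508.09720.
- [BH] P. Butkovič, F. Hevery, *A condition for the strong regularity of matrices in the minimax algebra*, Discrete Appl. Math. 11 (1985).
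- [BS] M. Baker, F. Shokrieh, *Chip-firing games, potential theory on graphs, and spanning trees*, J. Combin. Theory Ser. A 120 (2013).
- [CDMPY] S. Corry, A. Dochtermann, S. McClain, D. Perkinson, L. Yi, *Cycle systems, coparking functions, and $h$-vectors of matroids*, arXiv:2509.11460.
- [DG] R. Duarte, A. Guedes de Oliveira, *Partial parking functions*, arXiv:1805.04153.
- [Dh] D. Dhar, *Self-organized critical state of sandpile automaton models*, Phys. Rev. Lett. 64 (1990).
- [DHMOX] A. Dochtermann, E. Huang, K. Mawhinney, S. Oh, Y. Xu, *Matroids with cycle systems are regular*, arXiv:2609.13361.
- [Do] F. Dong, *From $G$-parking functions to $B$-parking functions*, arXiv:1407.1983.
- [Ge] I. Gessel, *Enumerative applications of a decomposition for graphs and digraphs*, Discrete Math. 139 (1995).
- [GH] P. Gaydarov, S. Hopkins, *Parking functions and tree inversions revisited*, arXiv:1506.03470.
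- [GS] I. Gessel, B. Sagan, *The Tutte polynomial of a graph, depth-first search, and simplicial complex partitions*, Electron. J. Combin. 3(2) (1996).
- [Gu] J. Gunawardena, *Min-max functions*, Discrete Event Dyn. Syst. 4 (1994).
- [IR] Z. Izhakian, L. Rowen, *The tropical rank of a tropical matrix*, Comm. Algebra 37 (2009).
- [Me] C. Merino, *The chip firing game and matroid complexes*, Discrete Math. Theor. Comput. Sci. Proc. AA (2001).
- [Oh13] S. Oh, *Generalized permutohedra, $h$-vectors of cotransversal matroids and pure $O$-sequences*, Electron. J. Combin. 20(3) (2013).
- [Oh26] S. Oh, *Relaxed coparking functions and Stanley's conjecture for matroid $h$-vectors*, arXiv:2609.17446.
- [PS] A. Postnikov, B. Shapiro, *Trees, parking functions, syzygies, and deformations of monomial ideals*, Trans. Amer. Math. Soc. 356 (2004).
- [PYY] D. Perkinson, Q. Yang, K. Yu, *$G$-parking functions and tree inversions*, arXiv:1309.2201.
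- [St] R. Stanley, *Cohen–Macaulay complexes*, in Higher Combinatorics, Reidel, 1977.
- [Za] T. Zaslavsky, *Biased graphs. II. The three matroids*, J. Combin. Theory Ser. B 51 (1991).
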